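\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypotheses}
\newtheorem{Rec}[equation]{Recollection}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\MM}{\cat{M}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\into}{\rightarrowtail}
\newcommand{\isoto}{\overset{\sim}{\to}}
\newcommand{\isotoo}{\overset{\sim}{\longrightarrow}}
\newcommand{\isoc}[3]{#1\diamond_{#3}#2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
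\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\tristars}{\begin{center}$*\;*\;*$\end{center}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Green equivalences by restriction to the small subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balmer and Dell'Ambrogio's Green equivalence for arbitrary Mackey 2-functors. Given $D\le H\le G$, we compute the morphisms of all the categories involved inside one additive quotient of the category attached to~$D$. The proof needs two instances of the Mackey formula and no ambidexterity.
\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------------------
\section{Introduction}
\label{sec:introduction}
%------------------------------------------------------------------------------

Let $D\le H\le G$ be finite groups. The \emph{Green correspondence}~\cite{Green64} compares the indecomposable modular representations of~$H$ and of~$G$ that are summands of representations induced from~$D$. Its error terms are controlled by two families of subgroups:
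\[
\fX=\{D\cap{}^gD\mid g\in G\smallsetminus H\}
\qquad\textrm{and}\qquad
\fY=\{H\cap{}^gD\mid g\in G\smallsetminus H\}.
\]
Green~\cite{Green72} lifted the correspondence to an equivalence of additive quotient categories. This \emph{Green equivalence} was extended to infinitely generated modules in~\cite{BW01} and to complexes in~\cite{CWZ20}.

Balmer and Dell'Ambrogio~\cite{BD21} proved it for every \emph{Mackey 2-functor}~$\MM$, that is, for every system of additive categories~$\MM(K)$ related by restriction, two-sided induction and a Mackey formula. Equivariant spectra, equivariant KK-theory and equivariant sheaves are examples. For a family~$\mathfrak S$ of subgroups of~$K$, write $\MM(K;\mathfrak S)$ for the category of \emph{$\mathfrak S$-objects} in~$\MM(K)$, the retracts of finite sums of objects induced from members of~$\mathfrak S$. For groups, their theorem reads as follows.

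\begin{Thm}[{\cite[Theorems~1.3 and~5.17]{BD21}}]
\label{Thm:intro}
Let $\MM$ be a Mackey 2-functor for~$G$. Then $\Ind_H^G$ and $\Res^G_H$ induce equivalences of idempotent-completions
\[
\bigg(\frac{\MM(H;D)}{\MM(H;\fX)}\bigg)^\natural
\isotoo
\bigg(\frac{\MM(G;D)}{\MM(G;\fX)}\bigg)^\natural
\isotoo
\bigg(\frac{\MM(H;\{D\}\cup\fY)}{\MM(H;\fY)}\bigg)^\natural
\]
whose composite is isomorphic to the functor induced by the identity of~$\MM(H)$.
\end{Thm}

Our purpose is to give a simpler proof of this result, in its general form for groupoids. See Theorem~\ref{Thm:Green}.

\tristars

The idea is to use a category that does not appear in the statement, namely $\MM(D)/\MM(D;\fX)$. The Mackey formula provides two facts:
\begin{enumerate}[(1)]
\item
$\Res^H_D$ takes $\fY$-objects to $\fX$-objects, since $D\cap{}^h(H\cap{}^gD)=D\cap{}^{hg}D$ for $h\in H$.
\item
If $y\in\MM(H)$ is induced from~$D$, then the unit $y\to\Res^G_H\Ind_H^Gy$ is the inclusion of a direct summand whose complement is a $\fY$-object.
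\end{enumerate}
As $\fX$-objects over~$H$ are $\fY$-objects, it follows that both $\Res^H_D$ and $\Res^G_D$ preserve $\fX$-objects. So do their left adjoints, and therefore both adjunctions survive modulo $\fX$-objects. Writing $\sHom$ for morphisms modulo $\fX$-objects, we get for $a\in\MM(D)$ and $y$ as in~(2)
\begin{equation}
\label{eq:intro}
\begin{aligned}
\sHom_H(\Ind_D^Ha,\,y)
&\cong\sHom_D(a,\,\Res^H_Dy)\\
&\cong\sHom_D(a,\,\Res^G_D\Ind_H^Gy)
\cong\sHom_G(\Ind_D^Ga,\,\Ind_H^Gy).
\end{aligned}
\end{equation}
Thus induction is fully faithful, which is the substance of the first equivalence. By~(1), the first step of~\eqref{eq:intro} is equally valid with $\fY$ in place of~$\fX$ over~$H$, and this yields the second equivalence.

\begin{Rem}
The proof in~\cite{BD21} first develops the calculus of an operator~$\partial$ on groupoids (Proposition~4.10, Lemmas~4.13 and~4.16 there). It then refines factorizations of morphisms to reach a `second isomorphism theorem' (Lemmas~5.7 and~5.9, Corollary~5.13, Proposition~5.16), quotes the rectification theorem of~\cite{BD20} to split the unit, and finally shows by separate arguments that restriction is faithful and that it is full.

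Here, three explicit functors of groupoids replace the calculus of~$\partial$. The computation~\eqref{eq:intro} replaces all the arguments about factorizations and gives fullness and faithfulness at once. Rectification is not needed, since we never use right adjoints of restriction. What we keep from~\cite{BD21} is the statement, the groupoid versions of $\fX$ and~$\fY$, and the Mackey computations behind~(1) and~(2). The latter go back to Green for modules, and we prove them from the axioms in Section~\ref{sec:XY}.
\end{Rem}

\begin{Rem}
The closest abstract precedent is due to Auslander and Kleiner~\cite[Theorem~1.10]{AK94}, for which we follow the account in~\cite[\S\,1]{Zim20}. They start from two composable adjunctions, a splitting hypothesis on a unit and a subcategory subject to closure conditions, and they compare three quotients as in Theorem~\ref{Thm:intro}. The insight that the Green correspondence is a statement about adjoint functors, and that adjoints on one side suffice, is theirs. Another set of axioms, modelled on~\cite{BW01}, is given in~\cite[\S\,6]{CWZ20}. We use neither result. Our only formal tool is the folklore Lemma~\ref{Lem:adjunction}, and the simplification comes from applying it with the quotient of the \emph{bottom} category~$\MM(D)$ as a common base.
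\end{Rem}

Sections~\ref{sec:additive} and~\ref{sec:Mackey} collect the definitions. The proof occupies Sections~\ref{sec:XY} and~\ref{sec:Green}, and Section~\ref{sec:KS} records the usual consequence for indecomposable objects.

%------------------------------------------------------------------------------
\section{Additive preliminaries}
\label{sec:additive}
%------------------------------------------------------------------------------

\begin{Rec}
For a full additive subcategory $\cat A_0$ of an additive category~$\cat A$, the \emph{additive quotient} $\cat A/\cat A_0$ has the objects of~$\cat A$, and its morphisms are those of~$\cat A$ modulo the ones that factor through an object of~$\cat A_0$. An additive functor $\cat A\to\cat B$ sending $\cat A_0$ into~$\cat B_0$ induces a functor $\cat A/\cat A_0\to\cat B/\cat B_0$, for which we keep the same name.
\end{Rec}

\begin{Lem}
\label{Lem:adjunction}
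Let $L\colon\cat A\to\cat B$ be left adjoint to $R\colon\cat B\to\cat A$, and let $\cat A_0\subseteq\cat A$ and $\cat B_0\subseteq\cat B$ be full additive subcategories with $L(\cat A_0)\subseteq\cat B_0$ and $R(\cat B_0)\subseteq\cat A_0$. Then the induced functors between $\cat A/\cat A_0$ and $\cat B/\cat B_0$ are adjoint, with the same unit and counit.
\end{Lem}

\begin{proof}
The naturality of the unit and counit and the two triangle identities are equations between morphisms, so they remain true in the quotients.
\end{proof}

\begin{Rec}
A functor $F\colon\cat A\to\cat B$ induces an equivalence $\cat A^\natural\isoto\cat B^\natural$ of idempotent-completions if and only if it is fully faithful and each object of~$\cat B$ is a retract of an object in its image. As in~\cite{BD21}, such an~$F$ is called an \emph{equivalence-up-to-retracts}.
\end{Rec}

\begin{Rem}
\label{Rem:retracts}
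A retract of an isomorphism is an isomorphism. Hence a natural transformation that is invertible at an object is invertible at all its retracts. In particular, if $F\colon\cat A(x,y)\to\cat B(Fx,Fy)$ is bijective, it stays so when $x$ and~$y$ are replaced by retracts.
\end{Rem}

%------------------------------------------------------------------------------
\section{Isocommas and Mackey 2-functors}
\label{sec:Mackey}
%------------------------------------------------------------------------------

\begin{Rec}
\label{Rec:isocomma}
We write $\into$ for faithful functors of groupoids. The \emph{isocomma} $\isoc EFK$ of $e\colon E\into K$ and $f\colon F\into K$ is the groupoid of triples $(x,y,g)$ with $x\in E$, $y\in F$ and $g\colon e(x)\to f(y)$ in~$K$. A morphism $(x,y,g)\to(x',y',g')$ is a pair $(k\colon x\to x',\ \ell\colon y\to y')$ with $g'e(k)=f(\ell)g$. The two projections are faithful, and the third entries~$g$ define an invertible 2-cell $\gamma\colon ep\Rightarrow fq$:
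\begin{equation}
\label{eq:isocomma}
\vcenter{\xymatrix@C=14pt@R=14pt{
& \isoc EFK \ar[dl]_-{p} \ar[dr]^-{q} \\
E \ar[dr]_-{e} \ar@{}[rr]|-{\overset{\gamma}{\Longrightarrow}} && F \ar[dl]^-{f} \\
& K
}}
\end{equation}
\end{Rec}

\begin{Not}
As in~\cite{BD21}, let $\GG$ be the 2-category of finite groupoids, with all functors or only the faithful ones, or the 2-category of finite groupoids faithfully embedded in a fixed~$G_0$. The last choice gives Mackey 2-functors `for~$G_0$'. Any other 2-category of groupoids will do, provided that it is closed under the isocommas~\eqref{eq:isocomma} and under passage to unions of connected components, and that its equivalences are detected on underlying groupoids. The functors $u$, $v$ and~$\delta$ of Section~\ref{sec:XY} all come from the universal property of an isocomma, so they are morphisms of~$\GG$.
\end{Not}

\begin{Hyp}
\label{Hyp:M}
Throughout, $\MM$ is a strict 2-functor from $\GG^{\mathrm{op}}$ to additive categories. We write $f^*=\MM(f)$ and assume the following.
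\begin{enumerate}[(A)]
\item
\emph{Additivity.} Restriction is an equivalence $\MM(K_1\sqcup K_2)\isoto\MM(K_1)\times\MM(K_2)$.
\item
\emph{Induction.} For $f$ faithful, $f^*$ has a left adjoint~$f_!$, with unit $\eta^f\colon\Id\Rightarrow f^*f_!$.
\item
\emph{Mackey formula.} For each isocomma~\eqref{eq:isocomma} and each $b\in\MM(F)$, the morphism
\[
\beta_b\colon\ q^*b\xrightarrow{\ q^*(\eta^f_b)\ }q^*f^*f_!b\xrightarrow{\ (\gamma^*)^{-1}\ }p^*e^*f_!b
\]
is adjoint to an isomorphism $p_!q^*b\isoto e^*f_!b$.
\end{enumerate}
Condition~(C) does not depend on the choice of left adjoints. We identify induction along a composite with the composite of the inductions, equipped with the composite adjunction.
\end{Hyp}

\begin{Rem}
A \emph{Mackey 2-functor}~\cite{BD20} satisfies (A), (B) and~(C) by definition: they are the axiom (Mack~1) and the left-adjoint halves of (Mack~2) and (Mack~3), the latter for the square~\eqref{eq:isocomma} read from right to left. The remaining axioms ask for right adjoints~$f_*$, their Mackey formula, and isomorphisms $f_!\simeq f_*$. Because of these isomorphisms, induction is written~$f_*$ in~\cite{BD21}.
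\end{Rem}

\begin{Def}
Given $e\colon E\into K$, an \emph{$E$-object} of~$\MM(K)$ is a retract of $e_!w$ for some $w\in\MM(E)$. The $E$-objects form a full additive subcategory~$\MM(K;E)$.
\end{Def}

\begin{Rem}
\label{Rem:transitivity}
Since inductions compose, induction along $K\into K'$ sends $\MM(K;E)$ into $\MM(K';E)$. For the same reason, $\MM(K;E')\subseteq\MM(K;E)$ whenever $E'\into K$ factors through $E\into K$.
\end{Rem}

%------------------------------------------------------------------------------
\section{The groupoids $X$ and $Y$}
\label{sec:XY}
%------------------------------------------------------------------------------

From now on we fix $j\colon D\into H$ and $i\colon H\into G$ in~$\GG$. In this section we prove facts (1) and~(2) of the Introduction.

\begin{Not}
For objects $x,x'$ of~$H$, say that a morphism $g\colon i(x)\to i(x')$ of~$G$ is \emph{outside~$H$} if it is not of the form $i(h)$ with $h\colon x\to x'$. This property is unaffected by composition, on either side, with the image of a morphism of~$H$. Hence the triples whose third entry is outside~$H$ form unions of connected components
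\[
X\subseteq\isoc DDG
\qquad\textrm{and}\qquad
Y\subseteq P:=\isoc HDG.
\]
These are the groupoids $\partial_i(D,D)$ and $\partial_i(H,D)$ of~\cite{BD21}. We denote the first projections by
\[
s\colon X\into D,\qquad t\colon Y\into H,\qquad p\colon P\into H.
\]
The terms $X$-object, $Y$-object and $P$-object always refer to these functors, followed by $j$ and~$i$ where needed.
\end{Not}

\begin{Exa}
\label{Exa:groups}
Let $D\le H\le G$ be finite groups. The objects of~$X$, and those of~$Y$, are the elements $g\in G\smallsetminus H$. The functors $s$ and~$t$ identify the automorphism group of~$g$ with $D\cap g^{-1}Dg$ and with $H\cap g^{-1}Dg$, respectively. A groupoid is equivalent to the disjoint union of the automorphism groups of one object in each component. So, by~(A) and Remark~\ref{Rem:transitivity}, the $X$-objects are the $\fX$-objects and the $Y$-objects are the $\fY$-objects. Likewise, the $P$-objects are the $(\{D\}\cup\fY)$-objects.
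\end{Exa}

\begin{Lem}
\label{Lem:XY}
We have $\MM(H;X)\subseteq\MM(H;Y)$ and $j^*\big(\MM(H;Y)\big)\subseteq\MM(D;X)$.
\end{Lem}

\begin{proof}
Let $\isoc DYH$ be the isocomma of $j$ and~$t$, with projections $p'$ and~$q'$. Consider the functors
\begin{align*}
u&\colon X\to Y, & (d,d',g)&\mapsto(j(d),\,d',\,g),\\
v&\colon\isoc DYH\to X, & \big(d,(x,d',g),h\big)&\mapsto(d,\,d',\,g\circ i(h)),
\end{align*}
given on morphisms by $(k,k')\mapsto(j(k),k')$ and $(k,(\ell,k'))\mapsto(k,k')$. The second one lands in~$X$ because $g\circ i(h)$ is outside~$H$ when $g$ is. We have $tu=js$, which gives the first inclusion by Remark~\ref{Rem:transitivity}. We also have $sv=p'$, so (C) yields
\[
j^*t_!w\simeq p'_!\,q'^*w\simeq s_!(v_!\,q'^*w)
\]
for every $w\in\MM(Y)$. This gives the second inclusion.
\end{proof}

\begin{Lem}
\label{Lem:unit}
The following hold in~$\MM(H)$.
\begin{enumerate}[\rm(a)]
\item
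The $P$-objects are the retracts of the sums $j_!b\oplus t_!w$ with $b\in\MM(D)$ and $w\in\MM(Y)$.
\item
For $y=j_!b$ with $b\in\MM(D)$, there are an object $w\in\MM(Y)$ and an isomorphism $y\oplus t_!w\isoto i^*i_!y$ whose first component is the unit~$\eta^i_y$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p,q,\gamma$ be as in~\eqref{eq:isocomma} for the isocomma~$P$ of $e=i$ and $f=ij$. The functor
\[
\delta\colon D\to P,\qquad d\mapsto(j(d),d,\id),\qquad k\mapsto(j(k),k)
\]
satisfies $p\delta=j$, $q\delta=\Id$ and $\gamma\delta=\id$. It is fully faithful: a morphism $\delta(d)\to\delta(d')$ is a pair $(h,k)$ with $i(h)=ij(k)$, which means $h=j(k)$ as $i$ is faithful. Its essential image is the complement of~$Y$, in view of the isomorphisms $(h,\id)\colon(x,d,i(h))\isoto\delta(d)$.

By~(A), we may therefore identify $\MM(P)$ with $\MM(D)\times\MM(Y)$, the first coordinate being~$\delta^*$. Then $p^*=(j^*,t^*)$, whose left adjoint is $p_!(b,w)=j_!b\oplus t_!w$, the adjunction being taken in each coordinate. This proves~(a).

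Since $q\delta=\Id$, we have $q^*b=(b,w)$ for some~$w$. So (C) is an isomorphism $y\oplus t_!w\isoto i^*i_!y$, and its first component corresponds to $\delta^*(\beta_b)$ under $j_!\dashv j^*$. As $q\delta=\Id$ and $\gamma\delta=\id$, we find
\[
\delta^*(\beta_b)=\eta^{ij}_b=j^*(\eta^i_y)\circ\eta^j_b,
\]
which corresponds to~$\eta^i_y$. This proves~(b).
\end{proof}

%------------------------------------------------------------------------------
\section{The Green equivalence}
\label{sec:Green}
%------------------------------------------------------------------------------

For Mackey 2-functors, the next statement is \cite[Theorem~5.17]{BD21}. It contains Theorem~\ref{Thm:intro} by Example~\ref{Exa:groups}.

\begin{Thm}[The Green equivalence]
\label{Thm:Green}
Let $\MM$ satisfy Hypotheses~\ref{Hyp:M} and let $j\colon D\into H$ and $i\colon H\into G$ be faithful morphisms in~$\GG$. Then induction and restriction give well-defined functors
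\begin{equation}
\label{eq:Green}
\frac{\MM(H;D)}{\MM(H;X)}
\xrightarrow{\ i_!\ }
\frac{\MM(G;D)}{\MM(G;X)}
\xrightarrow{\ i^*\ }
\frac{\MM(H;\isoc HDG)}{\MM(H;Y)}
\end{equation}
and both induce equivalences on idempotent-completions. Their composite is isomorphic to the functor~$\pi$ induced by the identity of~$\MM(H)$.
\end{Thm}

\begin{proof}
We work in the four quotients
\[
\cat D=\frac{\MM(D)}{\MM(D;X)},\quad
\cat H=\frac{\MM(H)}{\MM(H;X)},\quad
\cat G=\frac{\MM(G)}{\MM(G;X)},\quad
\cat H'=\frac{\MM(H)}{\MM(H;Y)},
\]
of which the last three contain the categories in~\eqref{eq:Green} as full subcategories. The following functors are well defined:
\[
\xymatrix@C=3em{
\cat D \ar[r]^-{j_!}
& \cat H \ar[r]^-{i_!} \ar@/_1.3em/[rr]_-{\pi}
& \cat G \ar[r]^-{i^*}
& \cat H' \ar[r]^-{j^*}
& \cat D.
}
\]
For $j_!$ and~$i_!$ this is Remark~\ref{Rem:transitivity}, and for $\pi$ and~$j^*$ it is Lemma~\ref{Lem:XY}. As for~$i^*$, an $X$-object over~$G$ is a retract of~$i_!y$ for some $y=j_!s_!c$ with $c\in\MM(X)$. This~$y$ is a $Y$-object by Lemma~\ref{Lem:XY}, hence so is $i^*i_!y$ by Lemma~\ref{Lem:unit}\,(b).

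By Remark~\ref{Rem:transitivity} and Lemma~\ref{Lem:unit}, the functors $i_!$, $i^*$ and~$\pi$ also respect the numerators in~\eqref{eq:Green}. Moreover, $\eta^i_y$ is invertible in~$\cat H'$ for every $D$-object~$y$, by Lemma~\ref{Lem:unit}\,(b) and Remark~\ref{Rem:retracts}. So the composite~\eqref{eq:Green} is isomorphic to~$\pi$. It now suffices to prove that $i_!$ and~$\pi$, as functors between the categories in~\eqref{eq:Green}, are equivalences-up-to-retracts.

We have just seen that induction from~$D$ and restriction to~$D$ are well defined between $\cat D$ and each of $\cat H'$, $\cat H$ and~$\cat G$. By Lemma~\ref{Lem:adjunction}, they are adjoint in all three cases. For $x=j_!a$ and $y=j_!b$, these adjunctions give the vertical bijections below:
\[
\xymatrix@C=4.5em@R=2.2em{
\cat H'(x,y) \ar[d]_-{\cong}
& \cat H(x,y) \ar[l]_-{\pi} \ar[r]^-{i_!} \ar[d]_-{\cong}
& \cat G(i_!x,i_!y) \ar[d]^-{\cong}
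\\
\cat D(a,j^*y) \ar@{=}[r]
& \cat D(a,j^*y) \ar[r]^-{j^*(\eta^i_y)\circ-}
& \cat D(a,j^*i^*i_!y).
}
\]
The left square commutes because both of its vertical maps send $\alpha$ to $j^*(\alpha)\circ\eta^j_a$. The right square commutes by naturality of~$\eta^i$:
\[
j^*i^*i_!(\alpha)\circ j^*(\eta^i_x)\circ\eta^j_a=j^*(\eta^i_y)\circ j^*(\alpha)\circ\eta^j_a.
\]
Since $\eta^i_y$ is invertible in~$\cat H'$, its image $j^*(\eta^i_y)$ is invertible in~$\cat D$. Hence both maps in the top row are bijective. By Remark~\ref{Rem:retracts}, $i_!$ and~$\pi$ are fully faithful on all $D$-objects.

Finally, every $D$-object of~$\cat G$ is a retract of some $i_!(j_!b)$ by definition, and every $P$-object of~$\cat H'$ is a retract of some $\pi(j_!b)$ by Lemma~\ref{Lem:unit}\,(a).
\end{proof}

\begin{Rem}
The proof also describes the common value of the three categories. The groups $\cat D(a,j^*j_!b)$ are the morphism groups of the Kleisli category of the monad $j^*j_!$ on~$\cat D$. Up to idempotent-completion, each category in~\eqref{eq:Green} is that Kleisli category. In this language, the Green equivalence holds because $H$ and~$G$ induce the same monad on $\MM(D)/\MM(D;X)$.
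\end{Rem}

%------------------------------------------------------------------------------
\section{The Krull-Schmidt case}
\label{sec:KS}
%------------------------------------------------------------------------------

We end with the standard passage from the equivalence to the correspondence; compare \cite{Green72} and \cite[\S\,6]{BD21}.

\begin{Rec}
An additive category is \emph{Krull-Schmidt} if each object is a finite sum of objects with local endomorphism rings. Such a category is idempotent-complete \cite[Corollary~4.4]{Kra15}.
\end{Rec}

\begin{Cor}[The Green correspondence]
Suppose that $\MM(H)$ and $\MM(G)$ are Krull-Schmidt. Then the functors~\eqref{eq:Green} are equivalences. They induce a bijection $n\leftrightarrow m$ between the isomorphism classes of indecomposable $D$-objects that are not $X$-objects, in $\MM(H)$ and in $\MM(G)$ respectively, such that
\[
i_!n\simeq m\oplus(\textrm{an $X$-object})
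\qquad\textrm{and}\qquad
i^*m\simeq n\oplus(\textrm{a $Y$-object}).
\]
\end{Cor}

\begin{proof}
Each category in~\eqref{eq:Green} has the form $\cat A/\cat A_0$ with $\cat A$ Krull-Schmidt and $\cat A_0$ closed under retracts. For an indecomposable $x\notin\cat A_0$, the endomorphism ring of~$x$ in $\cat A/\cat A_0$ is a nonzero quotient of a local ring. It is thus local, and only units map to units. Consequently $\cat A/\cat A_0$ is Krull-Schmidt, and non-isomorphic indecomposables outside~$\cat A_0$ stay non-isomorphic in it. So an object that is isomorphic to~$x$ in $\cat A/\cat A_0$ is, in~$\cat A$, the sum of~$x$ and an object of~$\cat A_0$. The claims now follow from Theorem~\ref{Thm:Green}.
\end{proof}

%------------------------------------------------------------------------------
\end{document}
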